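\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rema}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\RP}{\mathbb RP}
\newcommand{\CP}{\mathbb CP}
\newcommand{\HP}{\mathbb HP}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\T}{\mathbf T}
\newcommand{\CC}{\mathbf C}
\newcommand{\Cob}{\mathrm{Cob}^{SO}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sq}{\mathrm{Sq}}
\def\thesection{\S\arabic{section}}
\def\thesubsection{\arabic{section}.\arabic{subsection}}

\begin{document}

\title{Cobordism groups of codimension one Morin maps\\ at all primes}
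\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an explicit model of the spectrum that classifies cooriented Morin maps of codimension $1$. It determines the cobordism groups of cusp maps, including their $2$-primary parts and all group extensions, in terms of classical stable homotopy groups. We also show that the least positive algebraic number of $\Sigma^{1_{2m}}$-points of a Morin map $M^{4m}\to\R^{4m+1}$ is $(2m+1)!/2$ for odd $m$ and $(2m+1)!/4$ for even $m$.
\end{abstract}

\section{Introduction}

A locally stable map of an $n$-manifold to $\R^{n+1}$ is a Morin map if the kernel of its differential has dimension at most $1$ everywhere. The germs of such a map are classified by one integer $j\ge0$ \cite{Mo}. The germ $\Sigma^{1_j}$ has local algebra $\R[x]/(x^{j+1})$, and $j=0,1,2$ give regular, fold ($\Sigma^{1,0}$) and cusp ($\Sigma^{1,1,0}$) points. As in \cite{NST}, we write $\Cob\Sigma^{1_r}(n+1)$ for the cobordism group of Morin maps of closed oriented $n$-manifolds to $\R^{n+1}$, where both the maps and the cobordisms have only germs with $j\le r$. The value $r=\infty$ is allowed.

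Sz\H{u}cs \cite{Sz12} computed the group of fold maps, using the Kahn--Priddy theorem. For larger $r$ he computed the groups modulo $p$-primary torsion for the primes $p\le r+1$. Nagy, Sz\H{u}cs and Terpai \cite[Theorem 1]{NST} then found the $3$-primary part for cusp maps up to an extension, leaving the $2$-primary part open. More is known about prim maps, which are the hyperplane projections of immersions: Sz\H{u}cs and Terpai \cite{ST} identified their cobordism groups with $\pi^s_{n+2}(\CP^{r+1})$. See \cite[Section 4]{Cs} for a summary of these computations.

Here we treat Morin maps that need not be prim, for every $r$ and at every prime. For cusp maps we find the $2$-primary part and solve the extension problem. We then determine, for every $r$, the order of the class by which an isolated $\Sigma^{1_r}$-point is attached to the simpler strata.

Our model builds on the description of prim maps in \cite{ST}. Reversing the orientation of the kernel line is an involution that was used rationally in \cite{Sz08}, and it also underlies the twisted prim maps of \cite{CST}. The use of the Kahn--Priddy theorem comes from \cite{Sz12}. Bounding Hurewicz images of stunted projective spaces by $K$-theory is classical (see \cite{CK}), and our periodicity argument uses the Moore space construction of Adams \cite{Ad66}.

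\section{Notation and formulation of the results}

Let $\pi^s(n)$ be the $n$th stem and $\alpha_1\in\pi^s(3)$ an element of order $3$. Let $\lambda:\RP^\infty\to S^0$ be the (stable) Kahn--Priddy map. We put $\Gamma=\Omega^\infty S^\infty$ and $\RP^\infty_r=\RP^\infty/\RP^{r-1}$, and we write a based space and its suspension spectrum in the same way. All cobordism groups below are finitely generated, so they are determined by their localizations at $2$ and away from $2$.

\begin{theorem}\label{th:cusp}
Let $n\ge1$.
\begin{enumerate}[a)]
\item After localization at $2$,
\[
\Cob\Sigma^{1,1,0}(n+1)\cong\ker\bigl(\lambda_*:\pi^s_{n-1}(\RP^\infty)\to\pi^s(n-1)\bigr)\oplus\pi^s_{n-2}(\RP^\infty_2).
\]
\item After inverting $2$, $\Cob\Sigma^{1,1,0}(n+1)\cong\pi^s_n(S^0\cup_{\alpha_1}e^4)$. The resulting exact sequence
\begin{equation}\label{eq:NST}
\begin{aligned}
0\to\Coker\bigl(\alpha_1:\pi^s(n-3)&\to\pi^s(n)\bigr)\to\Cob\Sigma^{1,1,0}(n+1)\to\\
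&\to\ker\bigl(\alpha_1:\pi^s(n-4)\to\pi^s(n-1)\bigr)\to0
\end{aligned}
\end{equation}
has the following extension: if $x\in\ker\alpha_1$ has order $3^j$ and $\tilde x$ lifts $x$, then $3^j\tilde x$ lies, up to a universal sign, in the image of the Toda bracket $\langle\alpha_1,x,3^j\rangle$.
\item If $n\equiv3\pmod4$ and $n\ge7$, then \eqref{eq:NST} does not split.
\end{enumerate}
\end{theorem}

\begin{rema}
The existence of \eqref{eq:NST} is the main theorem of \cite{NST}. By part c), the $3$-primary part of the group is $\Z_9$ for $n=7$ and $\Z_{27}$ for $n=11$.
\end{rema}

For general $r$ we need some more notation. Let $\ell$ be the sign representation of $\Z_2$. Put $\rho=1\oplus\ell$, which is $\C$ with complex conjugation. For a spectrum $Z$ with an action of $\Z_2$ we form the homotopy orbit spectrum
\[
D(Z)=(S^{-\rho}\wedge Z)_{h\Z_2}.
\]
Let $\Z_2$ act on complex projective spaces by conjugation, and put
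\[
\T_r=D(\CP^{r+1}),\qquad \Y_r=D(\CP^{r+1}/\CP^1).
\]
Since $\CP^1=S^\rho$, we have $\T_0=\RP^\infty_+$. Define $\X_r$ as the homotopy pushout of
\[
S^0\longleftarrow\RP^\infty_+=\T_0\longrightarrow\T_r,
\]
where the left map collapses $\RP^\infty$ to a point. Thus $\X_0=S^0$ and $\X_r/\X_0=\Y_r$. As $\CP^{r+1}/\CP^r=S^{(r+1)\rho}$, there are cofibrations
\begin{equation}\label{eq:key}
\X_{r-1}\to\X_r\to\Sigma^r\RP^\infty_r,
\end{equation}
which play the role of the key fibrations of \cite{Sz08}.

Finally, let $Q_k$ be the quaternionic quasi-projective space. It is the Thom space of the bundle $S^{4k-1}\times_{Sp(1)}\operatorname{Im}\mathbb H$ over $\HP^{k-1}$, and it has cells of dimensions $3,7,\dots,4k-1$.

\begin{theorem}\label{th:all}
Let $1\le r\le\infty$.
\begin{enumerate}[a)]
\item $\Cob\Sigma^{1_r}(n+1)\cong\pi_n(\X_r)$.
\item After inverting $2$, $\Cob\Sigma^{1_r}(n+1)\cong\pi^s_{n+3}(Q_{\lfloor r/2\rfloor+1})$.
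\item After localization at $2$, $\Cob\Sigma^{1_r}(n+1)\oplus\pi^s(n-1)\cong\pi_n(\Y_r)$ for $n\ge2$.
\end{enumerate}
\end{theorem}

A Morin map of a closed oriented $4m$-manifold to $\R^{4m+1}$ has finitely many $\Sigma^{1_{2m}}$-points, and each of them has a sign. For $m\ge1$ put
\[
N_m=\begin{cases}(2m+1)!/2&\text{if $m$ is odd,}\\(2m+1)!/4&\text{if $m$ is even.}\end{cases}
\]

\begin{theorem}\label{th:number}
The algebraic numbers of $\Sigma^{1_{2m}}$-points of Morin maps of closed oriented $4m$-manifolds to $\R^{4m+1}$ are exactly the multiples of $N_m$.
\end{theorem}

\begin{rema}
For prim maps the corresponding number is $(2m+1)!$, by \cite{ST} and the classical computation of the stable Hurewicz image of $\CP^\infty$. Its first value, $6$, is the number on which the computation in \cite{NST} rests. The sequence $N_m$ begins with the classical value $3$ and continues with $30$, $2520$, $90720$.
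\end{rema}

\begin{cor}
\begin{enumerate}[a)]
\item A closed oriented $4m$-manifold has the same Pontryagin numbers as the source of some Morin map to $\R^{4m+1}$ if and only if $N_m$ divides its normal Pontryagin number $\bar p_1^{\,m}$ and all the other monomials in the $\bar p_i$ vanish on it.
\item The cofibration \eqref{eq:key} splits at an odd prime $p$ if and only if $r$ is odd or $p>r+1$. It splits at $2$ if and only if $r=2$.
\end{enumerate}
\end{cor}

For $r\ge3$ our description of the $2$-primary part stops at the explicit spectrum $\Y_r$; we do not decompose it into projective spaces. Part b) of the Corollary shows that the splitting behind Theorem \ref{th:cusp} a) occurs for no other stratum.

\section{Classifying spectra of cobordisms of Morin maps}

\subsection{The Kazarian space}

Let $r$ be finite, and let $K_r(N)$ be the space of pairs $(E,f)$ of the following kind. Here $E$ is an oriented $(N+1)$-plane in $\R^\infty$, and $f$ is the $(r+1)$-jet of a germ $(\R^N,0)\to(E,0)$ whose local algebra is $\R[x]/(x^{j+1})$ for some $j\le r$. Replacing $f$ by $f\times\mathrm{id}_\R$ gives maps $K_r(N)\to K_r(N+1)$. Their colimit is the \emph{Kazarian space} $K_r$. It carries the oriented virtual bundle $\nu=E-\R^N$ of rank $1$. The case $r=\infty$ is obtained by passing to the limit.

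\begin{fact}[\cite{Sz08}; see also \cite{An,Sa}]\label{f:PT}
The Pontryagin--Thom construction, applied to the jets of a map, identifies $\Cob\Sigma^{1_r}(n+1)$ with $\pi_n$ of the Thom spectrum of $\nu-1$ over $K_r$. Forgetting the map corresponds to the map from this spectrum to $MSO$ that classifies $\nu-1$.
\end{fact}

Let $\xi$ be the universal plane bundle over $BO(2)$. The line bundle $\det\xi$ is associated with the sign representation of $O(2)/SO(2)$, and we denote it by $\ell$ too. Rotation through a right angle gives an isomorphism $\xi\cong\Hom(\ell,\xi)$. Hence $\Hom(\ell^{\otimes i},\xi)\cong\xi$ for all $i$. We write $S(\cdot)$ for sphere bundles over $BO(2)$.

\begin{prop}\label{p:model}
The space $K_r$ is the homotopy pushout of
\[
\mathrm{point}\longleftarrow S(\xi)\longrightarrow S((r+1)\xi),
\]
and $\nu$ restricts to $\xi-\ell$ on $S((r+1)\xi)$. The Thom spectrum of $\nu-1$ over $K_r$ is $\X_r$. These identifications are compatible with increasing $r$.
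\end{prop}

\begin{proof}
Let $A$ denote the linear part of a jet $f$. We cover $K_r(N)$ by two open sets. In $U_0$ the map $A$ is injective. In $U_1$ the least eigenvalue of $A^*A$ is simple and smaller than $1$. Both conditions are preserved by $f\mapsto f\times\mathrm{id}_\R$. The set $U_0$ is equivalent to $ESO(N+1)$, so it is contractible.

For a point of $U_1$, let $\ell\subset\R^N$ be the eigenline of the least eigenvalue. Write $A|_{\ell^\perp}=J\circ R$, with $R$ positive definite and $J:\ell^\perp\to E$ isometric. Let $\xi$ be the orthogonal complement of $J(\ell^\perp)$ in $E$. Then $A(\ell)\subset\xi$, the orientations identify $\ell$ with $\det\xi$, and $\nu=\xi-\ell$.

The space of triples $(E,\ell,J)$ maps to $BO(2)$ with homotopy fibre $S^{N-1}$. Indeed, once $\xi$ is given, one chooses an isometric embedding $\det\xi\to\R^N$, and the choice of $J$ is contractible. So in the limit the space of triples is $BO(2)$.

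Write $f=(f_1,f_2)$ according to $E=J(\ell^\perp)\oplus\xi$. By the implicit function theorem, $f_1^{-1}(0)$ is a curve $x\mapsto x+u(x)$ with $x\in\ell$, $u(x)\in\ell^\perp$ and $u(x)=O(x^2)$. Expand
\[
f_2(x+u(x))=a_1x+\dots+a_{r+1}x^{r+1}+\cdots,\qquad a_i\in\Hom(\ell^{\otimes i},\xi).
\]
The local algebra of $f$ is the quotient of $\R[[x]]$ by the two components of this series. Hence $f$ has type $\Sigma^{1_j}$ exactly when $a_1=\dots=a_j=0\ne a_{j+1}$.

Each $a_i$ is the $i$th coefficient of $f_2|_\ell$ plus an expression in the coefficients of $f_1$ and the remaining coefficients of $f_2$. We may therefore use the $a_i$ as coordinates in place of the coefficients of $f_2|_\ell$. Over a fixed triple, $U_1$ is then given by
\[
(a_1,\dots,a_{r+1})\ne0,\qquad |a_1|<1,\qquad R-|a_1|\cdot\mathrm{id}\ \text{ positive definite},
\]
and the other coefficients of degree at least $2$ are arbitrary. The subset $U_0\cap U_1$ is given by $a_1\ne0$. In the limit, the pair $(U_1,U_0\cap U_1)$ is therefore equivalent to $(S((r+1)\xi),S(\xi))$. This proves the first assertion.

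The group $SO(2)$ acts freely on the unit sphere of $\C^{r+1}$, and $O(2)/SO(2)$ acts on the quotient $\CP^r$ by conjugation. So $S((r+1)\xi)=(\CP^r)_{h\Z_2}$, and $\xi$ comes from the hyperplane bundle $L$ on $\CP^r$. The Thom space of $L$ is equivariantly $\CP^{r+1}$. Thus the Thom spectrum of $\xi-\ell-1$ over $U_1$ is $\T_r$, and over $U_0\cap U_1$ it is $\T_0$.

The identification $\T_0=\RP^\infty_+$ uses the isomorphism $\xi\cong1\oplus\ell$ over $S(\xi)$ in which $\ell$ is embedded by $a_1$ and the trivial summand is its normal line. Up to a constant sign, this is the trivialization of $\nu-1$ that extends over $U_0$, where $E=A(\R^N)\oplus\R$. So the map from $\T_0$ to the Thom spectrum $S^0$ over $U_0$ is the collapse map.
\end{proof}

Together with Fact \ref{f:PT}, this proves Theorem \ref{th:all} a). From now on we omit the index $r=\infty$.

\subsection{Characteristic classes}

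By Proposition \ref{p:model}, $K$ is the mapping cone of $BO(1)=S(\xi)\to BO(2)$. Put $a=w_1(\xi)$ and $b=w_2(\xi)$. Restriction to $BO(2)$ identifies $H^*(K;\Z_2)$ with the subring $\Z_2\oplus b\,\Z_2[a,b]$ of $\Z_2[a,b]$. It identifies $H^*(K;\Q)$ with $\Q[p_1]$, where $p_1=p_1(\xi)$. Since $\nu$ restricts to $\xi-\ell$, we have
\begin{equation}\label{eq:classes}
w_j(\nu)=a^{j-2}b,\qquad p_1(\nu)=p_1,\qquad p_j(\nu)=0\qquad(j\ge2),
\end{equation}
where the last two equalities are rational. Let $U$ denote the Thom class, and define
\[
h:\pi_{4m}(\X)\to\Z,\qquad h(z)=\langle p_1(\nu)^mU,z\rangle .
\]
This homomorphism is rationally an isomorphism. On the class of a Morin map it gives the number $\bar p_1^{\,m}$ of the source manifold.

The closure of the stratum $\Sigma^{1_j}$ in $K$ is the zero set of $(a_1,\dots,a_j)$. Its dual class therefore restricts on $BO(2)$ to the Euler class of $j\xi$. This class is $b^j$ modulo $2$, and it is $\pm p_1^m$ if $j=2m$. We recover the known fact that $\pm h$ is the algebraic number of $\Sigma^{1_{2m}}$-points. Equivalently, $\pm h$ is the map
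\[
\pi_{4m}(\X)=\pi_{4m}(\X_{2m})\to\pi_{4m}(\Sigma^{2m}\RP^\infty_{2m})=\Z
\]
induced by \eqref{eq:key}.

For a spectrum $Z$ with involution $c$, we have the natural projection $\iota:\Sigma^{-2}Z\to D(Z)$ and the transfer $\tau:D(Z)\to\Sigma^{-2}Z$. The involution of $S^{-\rho}$ has degree $-1$, so $\tau\iota=1-c$. With $2$ inverted, $\iota$ identifies the homology of $D(Z)$ with the $(-1)$-eigenspace of $c$. If $x\in H^2(\CP^\infty)$ is a generator, it follows that rationally
\begin{equation}\label{eq:iota}
\iota^*(p_1^mU)=\pm x^{2m+1},\qquad\tau^*(x^{2m+1})=\pm2p_1^mU.
\end{equation}
For $m\ge1$ these formulas hold both on $\T$ and on $\Y$.

\section{Computation of the cobordism groups}

\begin{fact}[\cite{KP,Ad73}]\label{f:KP}
Every stable map $\RP^\infty\to S^0$ that is essential on the bottom cell agrees with $\lambda$ up to a self-equivalence of $\RP^\infty$. The induced map from $\Gamma\RP^\infty$ to the base point component of $\Gamma S^0$ has a homotopy section after localization at $2$.
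\end{fact}

Consequently $\lambda_*$ is $2$-locally split surjective in positive degrees. Moreover, every stable map from a \emph{connected space} to $S^0$ factors $2$-locally through $\lambda$.

By \eqref{eq:key}, $\X_1$ is the cofibre of a map $\RP^\infty\to S^0$. The map $\iota:\Sigma^{-2}\CP^2\to\X_1$ has degree $\pm1$ on the cells of dimensions $0$ and $2$, so the bottom cell of $\RP^\infty$ is mapped by $\eta$. We may therefore take this map to be $\lambda$, in agreement with \cite{Sz12}.

\subsection{Arbitrary Morin maps}

\begin{proof}[Proof of Theorem \ref{th:all} b) and c)]
With $2$ inverted, $\RP^\infty$ is stably contractible, so $\T_r\to\X_r$ is an equivalence. Put $k=\lfloor r/2\rfloor+1$. The homology of $\X_r$ with $\Z[1/2]$ coefficients is then free on the images under $\iota$ of the generators of $H_{4j+2}(\CP^{2k-1})$, $0\le j<k$.

The sphere bundle of the vector bundle that defines $Q_k$ is $\CP^{2k-1}$. So the cofibration sequence of the Thom space contains a map $Q_k\to\Sigma\CP^{2k-1}_+$. It is an isomorphism on $H_{4j+3}$, because $\HP^{k-1}$ has no homology in degrees $4j+2$ and $4j+3$. Hence the composition
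\[
\Sigma^{-3}Q_k\to\Sigma^{-2}\CP^{2k-1}\xrightarrow{\ \iota\ }\X_r
\]
is an isomorphism in homology with $\Z[1/2]$ coefficients. This proves b).

For c), consider the cofibration $S^0\to\X_r\to\Y_r$. Its connecting map $\Y_r\to S^1$ restricts to $\Sigma\lambda$ on $\Y_1=\Sigma\RP^\infty$. So $\pi_n(\Y_r)\to\pi^s(n-1)$ is $2$-locally split surjective for all $n\ge2$. The long exact sequence now shows that its kernel is $\pi_n(\X_r)$ for $n\ge1$.
\end{proof}

\subsection{Cusp maps}

\begin{lemma}\label{l:split}
After localization at $2$, the cofibration \eqref{eq:key} splits for $r=2$. Thus $\X_2\simeq\X_1\vee\Sigma^2\RP^\infty_2$.
\end{lemma}

\begin{proof}
Represent the points of $\CP^3\setminus\CP^1$ as $[z_0:z_1:z_2:z_3]$ with $|z_2|^2+|z_3|^2=1$, and send such a point to
\[
\bigl([z_2:z_3],\ \bar z_2z_0+z_3\bar z_1,\ \bar z_3z_0-z_2\bar z_1\bigr)\in\CP^1\times\C^2.
\]
This is unchanged when all $z_i$ are multiplied by the same unit scalar, and it commutes with conjugation. For fixed $(z_2,z_3)$ it is a real linear isometry in $(z_0,z_1)$. We obtain an equivariant homeomorphism
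\[
\CP^3/\CP^1\cong\CP^1_+\wedge S^{2\rho},
\]
under which $\CP^2/\CP^1$ is the sphere over the fixed point $[1:0]$. Stably and equivariantly, the right-hand side is $S^{2\rho}\vee S^{3\rho}$. Applying $D$ gives
\[
\Y_2\simeq\Y_1\vee\Sigma^2\RP^\infty_2.
\]
So $\X_2$ is the cofibre of a map $(\lambda,\mu):\RP^\infty\vee\Sigma\RP^\infty_2\to S^0$.

Since $\Sigma\RP^\infty_2$ is a connected space, $\mu$ factors $2$-locally through $\lambda$ by Fact \ref{f:KP}. Hence $\mu$ becomes null-homotopic in the cofibre $\X_1$ of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cusp}]
a) Apply Lemma \ref{l:split}. For $n\ge1$, the group $\pi_n(\X_1)$ is $2$-locally the kernel of $\lambda_*$ in degree $n-1$, as shown above.

b) Invert $2$. By \eqref{eq:key}, $\X_2$ is then a complex $C=S^0\cup e^4$. The map $\iota^*$ sends its two cohomology generators to $x$ and $x^3$, up to units. Since $\mathcal P^1x=x^3$ modulo $3$, the attaching map is $\pm\alpha_1$, and the sign does not affect $C$. The sequence \eqref{eq:NST} is the homotopy exact sequence of $S^0\to C\to S^4$. The formula for $3^j\tilde x$ is the description of Toda brackets by coextensions \cite[Proposition 1.8]{To}.

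c) Localize at $3$ and write $n=4t-1$ with $t\ge2$. Let $\mathcal J$ be the fibre of $\psi^2-1$ on the $3$-local complex $K$-theory spectrum. For $s\ge1$ we have $\mathcal J_{4s-1}(S^0)=\Z_{(3)}/(4^s-1)\ne0$, and the image of the $J$-homomorphism in $\pi^s(4s-1)$ maps isomorphically onto this group \cite{Ad66}.

The $K$-homology of $C$ in degree $4t$ is $\Z_{(3)}^2$. On it $\psi^2-1$ is triangular, with diagonal entries $4^t-1$ and $4^{t-1}-1$. The $e$-invariant of $\alpha_1$ is $\pm1/3$, so the remaining entry can be taken to be $\pm(4^t-4^{t-1})/3$, which is a unit. We get an exact sequence
\[
0\to\mathcal J_{4t-1}(S^0)\to\mathcal J_{4t-1}(C)\to\mathcal J_{4t-5}(S^0)\to0
\]
with nonzero ends and a cyclic middle term. This sequence does not split.

For $g\in\pi_{4t-5}(SO)$ we have $J(g)\circ\alpha_1=J(g\circ\alpha_1)=0$, because $\alpha_1$ exists on $S^3$ and $\pi_{4t-2}(SO)=0$. So the image of $J$ in $\pi^s(4t-5)$ lies in $\ker\alpha_1$. A splitting of \eqref{eq:NST}, restricted to this image, would split the last sequence. This is impossible.
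\end{proof}

\section{The number of the most complicated singular points}

We have to show that $h(\pi_{4m}(\X))=N_m\Z$. Put $d=2m+1$.

\subsection{Divisibility}

\begin{lemma}\label{l:lower}
For every $z\in\pi_{4m}(\X)$, the number $h(z)$ is divisible by $N_m$.
\end{lemma}

\begin{proof}
After inverting $2$ we may regard $z$ as an element of $\pi_{4m}(\T)$. Evaluate the $K$-theory class $L-1$ on $\tau z\in\pi^s_{2d}(\CP^\infty)[1/2]$. By \eqref{eq:iota} the result is $\pm2h(z)/d!$, and it lies in $\Z[1/2]$. This settles the odd primes.

For the prime $2$, project $z$ to $\Y=D(\CP^\infty/\CP^1)$. The space $\CP^\infty/\CP^1$ is the Thom space of $L\oplus L$, which is a Real bundle in the sense of Atiyah \cite{At}. Its Thom class is a map $F:\CP^\infty/\CP^1\to KU$ that is equivariant for complex conjugation, and it can be chosen with $\ch F=(e^x-1)^2$.

The coefficient of $x^d$ in this series is $(2^d-2)/d!$. So $F_*\tau z\in\pi_{2d}(KU)=\Z$ is the integer
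\begin{equation}\label{eq:int}
\pm\frac{4(2^{d-1}-1)\,h(z)}{d!}.
\end{equation}
For even $m$ this is the required divisibility at $2$.

Real Bott periodicity \cite{At} is an equivariant equivalence $S^{-\rho}\wedge KU\simeq KU$. By naturality of the transfer, \eqref{eq:int} lies in the image of $\pi_{4m}$ under
\[
\Y\xrightarrow{\ D(F)\ }KU_{h\Z_2}\longrightarrow KU,
\]
where the second map is the transfer. The transfer factors through the homotopy fixed points $KU^{h\Z_2}=KO$. For odd $m$, complexification $\pi_{4m}(KO)\to\pi_{4m}(KU)$ is multiplication by $2$. In that case \eqref{eq:int} is even, as required.
\end{proof}

\subsection{A periodic family}

We first realize $2N_m$ by elements that are linked to each other by a periodicity operator. Afterwards we divide these elements by $2$, modulo torsion.

\begin{fact}[\cite{Se,Be}]\label{f:SB}
The infinite loop maps $\Gamma\CP^\infty\to BU$ and $\Gamma BO(2)\to BO$ that extend the classifying maps of $L-1$ and $\xi-2$ have homotopy sections.
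\end{fact}

\begin{fact}[{\cite[Chapter V]{To}, \cite{Ad66}}]\label{f:Toda}
There is an element $\theta\in\pi_{13}(S^6)$ of order $2$, the suspension of Toda's $\sigma'''$, that stabilizes to the element of order $2$ in $\pi^s(7)\cong\Z_{240}$. Its complex $e$-invariant is $1/2$.
\end{fact}

Put $W_j=S^{j+7}\cup_2e^{j+8}$, and let $q:W_j\to S^{j+8}$ be the collapse map. Extend $\theta$ to a map $\varphi:W_6\to S^6$. We also write $\varphi:W_j\to S^j$ for its suspensions and for its stable class.

Stably, twice the identity of $W_j$ is the composition of $q$, $\eta$ and the inclusion of the bottom cell. The stable class of $\theta$ is divisible by $8$, so $\theta\eta=0$. Hence
\begin{equation}\label{eq:2phi}
2\varphi=0\quad\text{stably}.
\end{equation}

\begin{lemma}\label{l:family}
There are elements $z_m\in\pi_{4m}(\X)$, $m\ge1$, such that $h(z_m)=2N_m$ and $z_m\circ\varphi=z_{m+2}\circ q$.
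\end{lemma}

\begin{proof}
Let $B=BU$ with $j\ge6$ even, or let $B=BO$ with $j\ge8$ divisible by $8$. Let $\beta_j$ be a generator of $\pi_j(B)=\Z$. We claim that
\begin{equation}\label{eq:period}
\beta_j\circ\varphi=\beta_{j+8}\circ q\quad\text{in }[W_j,B].
\end{equation}
Since $\pi_{j+7}(B)=0$, the group $[W_j,B]$ is $\Z_2$, generated by the right-hand side. In the real case complexification is an isomorphism on $\pi_j$ and on $\pi_{j+8}$. So it suffices to show that $\beta_j\circ\varphi\ne0$ for $B=BU$.

Otherwise $\beta_j$ extends over the mapping cone of $\varphi$, which has no rational cohomology in degree $j+8$. The restriction of this extension to the mapping cone of $\theta$ then has zero Chern character in degree $j+8$. This says that $e(\theta)=0$, contrary to Fact \ref{f:Toda}. So \eqref{eq:period} holds.

Let $s$ denote either of the sections in Fact \ref{f:SB}.

\emph{Odd $m$.} The element $s_*\beta_{2d}\in\pi^s_{2d}(\CP^\infty)$ pairs with $\ch(L-1)$ to $\pm1$, so it pairs with $x^d$ to $\pm d!$. Let $z_m$ be its image under $\Sigma^{-2}\CP^\infty\xrightarrow{\iota}\T\to\X$. By \eqref{eq:iota}, $h(z_m)=\pm d!=\pm2N_m$.

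\emph{Even $m$.} Multiplication of polynomials gives an equivariant map $\CP^\infty\times\CP^1\to\CP^\infty$. Using the stable splitting $\CP^1_+\simeq S^0\vee S^\rho$, we get an equivariant stable map
\[
\CP^\infty_+\wedge S^\rho\to\CP^\infty,
\]
which pulls $x^d$ back to $d\,x^{d-1}$. Applying $D$ gives a stable map $\kappa:BO(2)_+\to\T$. By \eqref{eq:iota} and the naturality of $\iota$, it satisfies $\kappa^*(p_1^mU)=\pm d\,p_1^m$ rationally.

As $m$ is even, $s_*\beta_{4m}\in\pi^s_{4m}(BO(2))$ pairs with $\ch(\xi\otimes\C)$ to $\pm1$. The component of this class in degree $4m$ is $2p_1^m/(2m)!$. Let $z_m$ be the image of $s_*\beta_{4m}$ under $\kappa$ and $\T\to\X$. Then $h(z_m)=\pm d\,(2m)!/2=\pm2N_m$.

For each parity, all the $z_m$ are images of the generators $\beta_j$ under a single map of spaces, namely $BU\to\Omega^\infty\Sigma^2\X$ or $BO\to\Omega^\infty\X$. Composing \eqref{eq:period} with this map and taking adjoints gives $z_m\circ\varphi=z_{m+2}\circ q$. Finally, choose the signs of the generators so that $h(z_m)>0$.
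\end{proof}

The induction starts from the following lemma, which is proved in the Appendix.

\begin{lemma}\label{l:base}
Localize at $2$, and let $m=1$ or $m=2$. Then the torsion subgroup of $\pi_{4m}(\X)$ is annihilated by $8$, and there is an element $y\in\pi_{4m}(\X)$ with $h(y)=N_m$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:number}]
By Lemmas \ref{l:lower} and \ref{l:family}, the image of $h$ is $N_m\Z$ or $2N_m\Z$. To decide between the two we may localize at $2$. It is enough to prove that
\begin{equation}\label{eq:half}
z_m=2y_m+t_m\quad\text{for some }y_m,t_m\in\pi_{4m}(\X)\text{ with }8t_m=0,
\end{equation}
since then $h(y_m)=N_m$.

For $m=1,2$ this follows from Lemma \ref{l:base}, because the kernel of $h$ is the torsion subgroup.

Assume \eqref{eq:half} for $m$. Let $V=S^{4m}\cup_8e^{4m+1}$, and let $i:S^{4m}\to V$ be the inclusion. Since $8t_m=0$, we can write $t_m=g\circ i$ with a stable map $g:V\to\X$. The stable class of $\theta$ is divisible by $8$, so $i\circ\varphi$ is null on the bottom cell of $W_{4m}$. Hence $i\circ\varphi=v\circ q$ for some $v\in\pi^s_{4m+8}(V)$.

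Put $t_{m+2}=g\circ v$. The identity of the mod $8$ Moore spectrum has order $8$, so $8t_{m+2}=0$. By Lemma \ref{l:family} and \eqref{eq:2phi},
\[
z_{m+2}\circ q=z_m\circ\varphi=y_m\circ(2\varphi)+t_m\circ\varphi=t_{m+2}\circ q .
\]
By the cofibration sequence of $W_{4m}$, the kernel of composition with $q$ is $2\pi_{4m+8}(\X)$. This proves \eqref{eq:half} for $m+2$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Part a) follows from \eqref{eq:classes} and Theorem \ref{th:number}.

For b), first let $p$ be odd. If $r$ is odd, then $\Sigma^r\RP^\infty_r$ is $p$-locally contractible. If $r=2m$, it is $p$-locally $S^{4m}$. By Theorem \ref{th:number} this sphere is attached to $\X_{r-1}$ by a map of order $N_m$, and $p\nmid N_m$ exactly when $p>r+1$.

Now let $p=2$. The case $r=2$ is Lemma \ref{l:split}. In general, a splitting implies that
\[
\pi_{2r}(\X_r)\to\pi_{2r}(\Sigma^r\RP^\infty_r)
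\]
is $2$-locally onto. For $r=2m\ge4$ this fails, because $N_m$ is even. For $r=2j+1$ the target is $\Z_2$, and the map is evaluation of $b^rU=w_2^rU$, where $w_2=w_2(\nu)$. We have $\Sq^1U=0$ and $\Sq^2U=w_2U$, so
\[
w_2^{2j+1}U=\Sq^2(w_2^{2j}U)+\Sq^1\bigl(w_2^j\cdot\Sq^1(w_2^j)\,U\bigr).
\]
This class vanishes on spherical homology classes. So the map is zero, and the bottom cell is attached by a map of order $2$.
\end{proof}

\section*{Appendix: proof of Lemma \ref{l:base}}

Everything is localized at $2$, and cohomology has $\Z_2$ coefficients unless stated otherwise. Let $\CC$ be the cofibre of the forgetful map $\X\to MSO$.

By \eqref{eq:classes}, the map $H^*(BSO)\to H^*(K)$ is onto, so $H^*(\CC)=I\cdot U$, where $I$ is its kernel. The ideal $I$ is spanned by the sums of two monomials in $w_2,w_3,\dots$ that have the same degree and the same number of factors. Put
\begin{align*}
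u_6&=w_3^2+w_2w_4,&u_8&=w_3w_5+w_2w_6,&u_9&=w_3w_6+w_2w_7,\\
u_7&=w_3w_4+w_2w_5,&u_8'&=w_4^2+w_3w_5,&u_9'&=w_4w_5+w_3w_6.
\end{align*}
Then $I$ vanishes below degree $6$, and in degrees $6$ to $9$ it has the following bases:
\[
\begin{array}{c|c|c|c}
6&7&8&9\\ \hline
u_6&u_7&w_2u_6,\ u_8,\ u_8'&w_3u_6,\ w_2u_7,\ u_9,\ u_9'
\end{array}
\]
In particular $\CC$ is $5$-connected, so $\pi_4(\X)\cong\Omega_4^{SO}\cong\Z_{(2)}$. Since $\bar p_1[\CP^2]=-3$, the lemma holds for $m=1$.

Now let $m=2$. By \eqref{eq:classes}, $H^8(\CC;\Q)$ is one-dimensional, spanned by $p_2U$. The Wu formulas give the following values of $\Sq^1$ on $I$:
\begin{gather*}
u_6\mapsto u_7,\qquad w_2u_6\mapsto w_3u_6+w_2u_7,\qquad u_8\mapsto u_9,\qquad u_8'\mapsto0,\\
w_3u_6\mapsto w_3u_7,\qquad w_2u_7\mapsto w_3u_7,\qquad u_9\mapsto0,\qquad u_9'\mapsto w_5^2+w_3w_7 .
\end{gather*}
As $\Sq^1U=0$, the $\Sq^1$-homology of $H^*(\CC)$ vanishes in degree $9$. Therefore $H_9(\CC;\Z)$ is annihilated by $2$.

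The Wu formulas also give $\Sq^2u_6=u_8$ and $\Sq^2u_7=u_9'$. For $u=u_6U$ we obtain
\begin{equation}\label{eq:sq}
\begin{aligned}
\Sq^1u&=u_7U,&\Sq^3u&=(u_9+w_3u_6+w_2u_7)U,\\
\Sq^2u&=(u_8+w_2u_6)U,&\Sq^2\Sq^1u&=(u_9'+w_2u_7)U.
\end{aligned}
\end{equation}
So the map $u:\CC\to\Sigma^6H\Z_2$ is injective on cohomology in degrees at most $9$.

Let $\CC'$ be the fibre of $u$. Then $\pi_i(\CC')=\pi_i(\CC)$ for $i\ge7$. The cokernel of $u^*$ maps isomorphically to $H^*(\CC')$ in degrees at most $8$, and injectively in degree $9$. Hence $\CC'$ is $7$-connected and $H^8(\CC')$ has dimension $2$.

The operation $\Sq^1$ is nonzero on $H^8(\CC')$, since $\Sq^1(u_8U)=u_9U$ is not a combination of the two classes of degree $9$ in \eqref{eq:sq}. As $H_8(\CC';\Z)$ has rank one, it follows that
\[
\pi_8(\CC)=H_8(\CC';\Z)\cong\Z_{(2)}\oplus\Z_2 .
\]
Next consider the exact sequences
\begin{gather*}
H_{10}(\Sigma^6H\Z_2;\Z)\to H_9(\CC';\Z)\to H_9(\CC;\Z),\\
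H_8(\CC';\Z)\otimes\pi^s(1)\to\pi_9(\CC')\to H_9(\CC';\Z).
\end{gather*}
The first shows that $4$ annihilates $H_9(\CC';\Z)$. The second then shows that $8$ annihilates $\pi_9(\CC')=\pi_9(\CC)$.

Finally, we use the exact sequence
\[
\pi_9(\CC)\to\pi_8(\X)\to\Omega_8^{SO}\to\pi_8(\CC).
\]
The group $\Omega_8^{SO}$ is torsion free, so the torsion of $\pi_8(\X)$ is annihilated by $8$.

The numbers $(\bar p_1^{\,2},\bar p_2)$ are $(25,15)$ for $\CP^4$ and $(18,9)$ for $\CP^2\times\CP^2$. So they are $(15,0)$ for the class
\[
\omega=5[\CP^2\times\CP^2]-3[\CP^4].
\]
Since $\bar p_2[\omega]=0$, the image of $\omega$ in $\pi_8(\CC)$ is a torsion element, and hence has order at most $2$. Thus $2\omega$ lifts to an element $y\in\pi_8(\X)$, and $h(y)=30=N_2$. \qed

\end{document}
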